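\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\gev}{\ \mathrm{GeV}}
\newcommand{\tev}{\ \mathrm{TeV}}
\newcommand{\kev}{\ \mathrm{keV}}
\newcommand{\cms}{\ \mathrm{cm^3/s}}
\newcommand{\kms}{\ \mathrm{km/s}}
\newcommand{\sv}{\sigma v_{\rm rel}}

\begin{document}

\begin{center}
{\Large Reconciling the galactic center excess with dwarf-galaxy and\\[0.3em]
gamma-ray line limits in the S2HDM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pseudo-Nambu-Goldstone (pNG) dark matter in the singlet-extended 2 Higgs doublet model (S2HDM) can account for the relic abundance and for the galactic center and antiproton excesses. However, the known solutions are in tension with observations of dwarf spheroidal galaxies. We show analytically that this tension can be removed in the Yukawa type~I, without additional fields. A singlet-like Higgs boson controls the freeze-out, and a doublet-like Higgs boson with a width below $1$~eV is resonant at the velocities of the Milky Way. For a dark matter mass of $50\gev$ we obtain the measured abundance and $\langle\sv\rangle=2.2\times10^{-26}\cms$ in the Galaxy, while the cross section in dwarf galaxies is more than $10^4$ times smaller. A cancellation between $W$, top-quark and charged-Higgs loops suppresses the gamma-ray line by more than a factor of 100 compared to Higgs-portal models. The electroweak vacuum is shown to be the global minimum of the tree-level potential. The price is a mass relation tuned to two parts in $10^7$. We also discuss a variant with a Higgs boson at $95.4\gev$, which fits the LEP excess but stays $2\sigma$ below the diphoton excess.
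\end{abstract}

\tableofcontents

\section{Introduction}

The scattering of pseudo-Nambu-Goldstone (pNG) dark matter (DM) on nuclei vanishes at tree level for zero momentum transfer~\cite{Gross}. This makes it one of the few Higgs-portal candidates that can still be responsible for the gamma-ray excess from the galactic center~\cite{Hooper,Calore}, and for the more disputed~\cite{Heisig} excess of cosmic antiprotons. According to Ref.~\cite{Cholis}, both are described by annihilations into $b\bar b$ with
\begin{equation}
m_\chi=48\text{--}67\gev\ ,\qquad
\langle\sv\rangle=(1.4\text{--}2.4)\times10^{-26}\cms\ .
\label{target}
\end{equation}
Cline and Toma studied this interpretation with one Higgs doublet~\cite{ClineToma}. Biek\"otter and Olea-Romacho~\cite{BO} extended it to the model with two doublets~\cite{Jiang}, the S2HDM. In a scan of the Yukawa type~II they found points that fit both excesses together with the relic abundance, mainly at $m_\chi\approx63$--$67\gev$, and also in the presence of a Higgs boson at $96\gev$. All of these points were in tension with the Fermi-LAT limits from dwarf spheroidal galaxies (dSph)~\cite{FermiDwarf}, because the cross section was the same in both environments.

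Two later developments are relevant. The dSph limits remain close to the region~(\ref{target})~\cite{Circiello}, and whether they exclude it depends on the modelling of the halos~\cite{Raman}. In addition, a Higgs mediator produces a gamma-ray line. For a diphoton branching ratio of about $10^{-3}$, as in the Standard Model (SM), the absence of this line removes a significant part of the preferred parameter space~\cite{Foster}.

In this paper we construct S2HDM parameter points that fit Eq.~(\ref{target}) and the relic abundance, and that avoid both limits by orders of magnitude. Our result is an explicit analytical solution, and no scan or public code has been used.

The ingredients have precedents. Freeze-out near a pole goes back to Refs.~\cite{GS,GG}. An and Pospelov~\cite{AnPospelov} proposed that a narrow resonance can select Galactic velocities and hide DM in dSph. Murayama~\cite{Murayama} recently applied this idea to a different signal, adding a dedicated scalar to a Higgs-portal model. There, a velocity-independent thermal cross section remains in dSph, which is acceptable at several hundred GeV but would leave the tension at $50\gev$ untouched. A different way to suppress the dSph signal of the galactic center excess was given in Ref.~\cite{dSphobic}.

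What is new here is that the S2HDM already contains a suitable narrow state, and that three of its parameters fix the abundance, the Galactic rate and the line independently of each other. Since the freeze-out is also resonant, no thermal cross section is left in dSph. The solution has $\tan\beta\sim10^4$ and a singlet vacuum expectation value (vev) of about $300\tev$, far outside the ranges scanned in Refs.~\cite{BO,BHW}.

In Sect.~\ref{model} we define the model, and in Sect.~\ref{constraints} we collect the constraints. The solution is derived in Sect.~\ref{funnel}, and the variant with a Higgs boson at $95.4\gev$ in Sect.~\ref{h95}. We conclude in Sect.~\ref{conclusions}.

\section{The S2HDM}
\label{model}

The model contains two doublets $\phi_{1,2}$, with neutral CP-even components $\rho_{1,2}$, and a singlet $\phi_S=(v_S+\rho_S+\mathrm{i}\chi)/\sqrt2$. With $X_a=|\phi_a|^2$ and $z=\phi_1^\dagger\phi_2$, the potential of Ref.~\cite{BO} reads
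\begin{align}
V={}&\mu_{11}^2X_1+\mu_{22}^2X_2-2\mu_{12}^2\,\mathrm{Re}\,z+\tfrac12\mu_S^2X_S
-\tfrac12m_\chi^2\,\mathrm{Re}\,\phi_S^2+\tfrac12\lambda_1X_1^2+\tfrac12\lambda_2X_2^2
+\lambda_3X_1X_2\notag\\
&+\lambda_4|z|^2+\lambda_5\,\mathrm{Re}\,z^2+\tfrac12\lambda_6X_S^2
+\lambda_7X_1X_S+\lambda_8X_2X_S\ .
\label{pot}
\end{align}
We use $\tan\beta=v_2/v_1$, $v=246.22\gev$, $M^2=\mu_{12}^2/(s_\beta c_\beta)$ and $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$, where $s_x=\sin x$ and $c_x=\cos x$. We set $\lambda_4=\lambda_5$, so that $m_A=m_{H^\pm}$.

In type~I only $\phi_2$ couples to fermions. For $\mu_{12}^2\to0$ and $v_1\to0$ the doublet $\phi_1$ becomes inert~\cite{BHR}, and its lightest component becomes stable. A small $\mu_{12}^2$, which is technically natural, therefore gives a very narrow Higgs boson. In the other Yukawa types both doublets couple to fermions and this limit does not exist.

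To parameterize the mixing we define $\rho_v=c_\beta\rho_1+s_\beta\rho_2$, $\rho_\perp=s_\beta\rho_1-c_\beta\rho_2$ and
\begin{equation}
\hat h_S=s_\theta\rho_v+c_\theta\rho_S\ ,\qquad
\hat h_h=c_\theta\rho_v-s_\theta\rho_S\ .
\end{equation}
The mass eigenstates follow from a small rotation, which to first order is
\begin{equation}
H=\rho_\perp+\cot\beta\,(w_S\hat h_S+w_h\hat h_h)\ ,\qquad
h_i=\hat h_i-w_i\cot\beta\,\rho_\perp\quad(i=S,h)\ .
\label{mix}
\end{equation}
Here $h_h\equiv h_{125}$ has $m_h=125.09\gev$, and $h_S$ is singlet-like with mass $m_S$. The three mixing angles have been traded for $\theta$, $w_S$ and $w_h$. We will have $|w_i|\cot\beta<5\times10^{-3}$, so the neglected orders are irrelevant. The free parameters are
\begin{equation}
m_\chi\ ,\ m_H\ ,\ m_S\ ,\ m_{H^\pm}\ ,\ \lambda_1\ ,\ \theta\ ,\ w_S\ ,\ w_h\ ,\ \tan\beta\ ,\ v_S\ .
\label{inputs}
\end{equation}

The couplings of $h_i$ to fermions and gauge bosons, normalized to the SM, are $r_S=s_\theta$ and $r_h=c_\theta$. For $H$ they are
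\begin{equation}
C_V=\eta\cot\beta\ ,\qquad C_f=(\eta-1)\cot\beta\ ,\qquad
\eta=s_\theta w_S+c_\theta w_h\ .
\end{equation}
For each CP-even state $\varphi$ we write $V\supset\frac12g_\varphi\,\varphi\chi^2+(G_\varphi/v)\,\varphi H^+H^-$. As derived in App.~\ref{apppar},
\begin{align}
g_S&=\frac{m_S^2c_\theta}{v_S}\ ,\qquad g_h=-\frac{m_h^2s_\theta}{v_S}\ ,\qquad
g_H=\frac{m_H^2\,(c_\theta w_S-s_\theta w_h)}{v_S\tan\beta}\ ,\label{gchi}\\
G_i&=\gamma_i+2r_i(m_{H^\pm}^2-m_H^2)\ ,\qquad
\gamma_i=r_im_i^2+w_i(m_H^2-m_i^2)\ ,\label{Gi}\\
G_H&=\cot\beta\left[(\lambda_1-\lambda_{345})v^2+w_SG_S+w_hG_h\right]\ ,\qquad
\lambda_{345}v^2=s_\theta\gamma_S+c_\theta\gamma_h\ .\label{GH}
\end{align}
Note that $\gamma_i$, $G_i$, $\eta$ and $G_H\tan\beta$ depend neither on $v_S$ nor on $\tan\beta$.

\section{Constraints}
\label{constraints}

\subsection{Theoretical constraints}

\subsubsection*{Boundedness-from-below and EW vacuum stability}

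Let $x_a=X_a-v_a^2/2$ for $a=1,2,S$, and let $V_0$ be the value of $V$ in the electroweak (EW) vacuum. Then
\begin{align}
V-V_0={}&M^2|s_\beta\phi_1-c_\beta\phi_2|^2-(\lambda_4+\lambda_5)(X_1X_2-|z|^2)
-2\lambda_5(\mathrm{Im}\,z)^2+\tfrac12m_\chi^2\chi^2+\tfrac12x^T\Lambda x\ ,\label{squares}\\
\Lambda={}&\begin{pmatrix}\lambda_1&\lambda_{345}&\lambda_7\\
\lambda_{345}&\lambda_2&\lambda_8\\ \lambda_7&\lambda_8&\lambda_6\end{pmatrix}.\notag
\end{align}
To see this, subtract the first four terms from Eq.~(\ref{pot}). The remainder is a quadratic polynomial in the $X_a$ with Hessian $\Lambda$. The subtracted terms and their first derivatives vanish in the vacuum. Since all $v_a\neq0$, the tadpole equations imply that the polynomial is stationary at $x=0$, which proves Eq.~(\ref{squares}).

Every term is non-negative if $M^2>0$, $\lambda_4=\lambda_5<0$ and $\Lambda$ is positive definite. The potential is then bounded from below, and the EW vacuum is its global minimum, including all charge-breaking, CP-breaking and $\chi\ne0$ directions. The first two conditions hold for $m_{H^\pm}>m_H$, because $M^2\simeq m_H^2$.

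For the third, we rescale the rows and columns of $\Lambda$ by $(v,v,v_S)$. The lower $2\times2$ block becomes the mass matrix of $h_S$ and $h_{125}$. In its eigenbasis the off-diagonal entries of the first row are $\gamma_S$ and $\gamma_h$ (see App.~\ref{apppar}). By the Schur complement, $\Lambda$ is positive definite precisely if
\begin{equation}
\lambda_1>\lambda_1^{\rm min}=\frac1{v^2}\left(\frac{\gamma_S^2}{m_S^2}+\frac{\gamma_h^2}{m_h^2}\right).
\label{stab}
\end{equation}

\subsubsection*{Perturbative unitarity and energy scale dependence}

The eigenvalues of the scalar scattering matrix, listed in Ref.~\cite{BO}, must be smaller than $8\pi$ in magnitude. For our points $|\lambda_{6,7,8}|<10^{-3}$, and the largest eigenvalue is
\begin{equation}
\tfrac32(\lambda_1+\lambda_2)+\sqrt{\tfrac94(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2}\approx4.5\ .
\end{equation}
In App.~\ref{apprge} we verify at leading-logarithmic order that unitarity and $\Lambda>0$ still hold at $1\tev$, the scale demanded in Ref.~\cite{BO}.

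\subsection{Experimental constraints}

\subsubsection*{Searches for additional scalars and properties of $h_{125}$}

Single production of $H$, $A$ and $H^\pm$ is suppressed by $\cot^2\beta<10^{-7}$. We choose $m_A=m_{H^\pm}=180\gev$, which closes pair production at LEP. The decays $A\to Z^*H$ and $H^\pm\to W^{\pm*}H$ are prompt, and $H$ decays mostly into $b\bar b$ with $c\tau<10\ \mu$m.

The only unsuppressed LHC signal of these states is therefore EW pair production, leading to $4b$ plus gauge bosons. This final state has been proposed as a future probe of the type~I 2HDM in Refs.~\cite{Mondal,Sanyal}, where spectra of this kind passed the existing searches. We know of no published limit that excludes our spectrum, but we have not recast the LHC multi-$b$ searches.

The rates of $h_i$ are those of the SM times $r_i^2$, apart from the loop-induced decays with photons. For a state $\varphi$ the diphoton amplitude is~\cite{Djouadi}
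\begin{equation}
\mathcal A_\varphi=C_V^\varphi A_W+C_f^\varphi A_t+\frac{G_\varphi}{2m_{H^\pm}^2}A_0\ ,\qquad
\mathcal A_{\rm SM}=A_W+A_t\ .
\label{amp}
\end{equation}
For $m_\varphi=(95,\,100,\,125)\gev$ the loop functions are
\begin{equation}
A_W=-(7.63,\,7.71,\,8.33)\ ,\quad A_t=(1.81,\,1.81,\,1.84)\ ,\quad
A_0=(0.346,\,0.348,\,0.357)\ .
\label{loops}
\end{equation}
The diphoton signal strength of $h_i$ is $|\mathcal A_i/\mathcal A_{\rm SM}|^2$.

\subsubsection*{Electroweak precision and flavour-physics observables}

With $m_A=m_{H^\pm}$ the nearly inert doublet does not contribute to $T$, and it gives~\cite{BHR}
\begin{equation}
S=\frac1{2\pi}\int_0^1du\,u(1-u)\ln\frac{u\,m_H^2+(1-u)\,m_A^2}{m_{H^\pm}^2}\approx-0.01\ .
\end{equation}
The singlet mixing shifts $S$ and $T$ by $s_\theta^2$ times the SM difference between Higgs-boson masses $m_S$ and $m_h$, which amounts to a few times $10^{-3}$ at most. These shifts are far below the experimental uncertainties~\cite{Haller}. The $H^\pm$ contributions to flavour observables scale as $\cot^2\beta$ and are negligible.

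\subsubsection*{Dark matter observables}

For the relic abundance we use the standard approximation~\cite{GS}
\begin{equation}
\Omega h^2=\frac{1.07\times10^9\gev^{-1}}{g_*^{1/2}M_{\rm Pl}\,J}\ ,\quad
J=\int_{x_f}^\infty\frac{dx}{x^2}\langle\sv\rangle\ ,\quad
x_f=\ln\frac{0.038\,M_{\rm Pl}m_\chi\langle\sv\rangle}{(g_*x_f)^{1/2}}\ ,
\label{omega}
\end{equation}
with $x=m_\chi/T$. For $g_*^{1/2}=8.5$, the measured value $\Omega h^2\simeq0.12$~\cite{Planck} requires $J=8.6\times10^{-11}\gev^{-2}$. Below we allow for an error of a factor of ten in this determination.

For direct detection we do not even need the pNG cancellation. A single one of the two cancelling diagrams would give
\begin{equation}
\sigma_{\rm SI}=\frac{\mu_{\chi N}^2}{4\pi m_\chi^2}
\left(\frac{s_\theta c_\theta f_Nm_N}{v\,v_S}\right)^2<2\times10^{-50}\ \mathrm{cm}^2
\end{equation}
for our points, where $f_N=0.3$ and $\mu_{\chi N}$ is the reduced mass. This is two orders of magnitude below the LZ limit~\cite{LZ}. The loop corrections are suppressed by the same powers of $v_S$ and by an additional loop factor.

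\section{Analytical results}

Annihilation proceeds through the three CP-even states. The final states are $b\bar b$ (about $80\%$), $\tau^+\tau^-$, $c\bar c$ and $gg$, while $W^*W^*$ contributes about $1\%$ or less. Generalizing the Higgs-portal expression~\cite{CKSW},
\begin{equation}
\sv=\frac{2\Gamma_{\rm SM}(\sqrt s)}{\sqrt s}
\left|\sum_{\varphi}\frac{g_\varphi C_f^\varphi}{s-m_\varphi^2+\mathrm im_\varphi\Gamma_\varphi}\right|^2 ,
\label{sv}
\end{equation}
where $\Gamma_{\rm SM}=2.5\ (2.4)$~MeV is the width of a SM Higgs boson of mass $100\ (95)\gev$. We define
\begin{equation}
E=\sqrt s-2m_\chi=\tfrac14m_\chi v_{\rm rel}^2\ ,\qquad
E_\varphi=m_\varphi-2m_\chi\ ,\qquad K_\varphi=\pi g_\varphi^2/m_\varphi^3\ ,
\end{equation}
and choose $0<E_H\ll E_S\ll m_\chi$. The partial width
\begin{equation}
\Gamma(\varphi\to\chi\chi)=\frac{g_\varphi^2}{32\pi m_\varphi}\sqrt{1-4m_\chi^2/m_\varphi^2}
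\label{inv}
\end{equation}
will be below $10^{-3}\,\Gamma_\varphi$ for all three states, so that $\Gamma_\varphi\simeq(C_f^\varphi)^2\Gamma_{\rm SM}$. Near the pole of $H$ or $h_S$, Eq.~(\ref{sv}) becomes
\begin{equation}
\sv=K_\varphi\,\frac{\Gamma_\varphi/2\pi}{(E-E_\varphi)^2+\Gamma_\varphi^2/4}
\ \longrightarrow\ K_\varphi\,\delta(E-E_\varphi)\ .
\label{bw}
\end{equation}
For a Maxwellian of temperature $T_\chi\gg\Gamma_\varphi$, the distribution of $E$ is $(2/\sqrt\pi)\,E^{1/2}T_\chi^{-3/2}e^{-E/T_\chi}$. Each pole therefore contributes
\begin{equation}
\langle\sv\rangle_\varphi=\frac2{\sqrt\pi}\frac{K_\varphi}{E_\varphi}\,y^{3/2}e^{-y}\ ,\qquad
y=E_\varphi/T_\chi\ .
\label{avg}
\end{equation}

We will use two benchmark points (BP), given in Tab.~\ref{tab}. All of its entries follow from the equations in the text.

\begin{table}[t]
\centering\small
\begin{tabular}{l|cc}
 & BP1 & BP2\\\hline
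$m_\chi,\ m_S$ [GeV] & $50,\ 100.5$ & $47.5,\ 95.4$\\
$E_H=m_H-2m_\chi$ [keV] & $19$ & $18$\\
$s_\theta,\ w_S,\ w_h$ & $0.1,\ -93,\ 8$ & $0.3,\ -24,\ 7$\\
$v_S$ [GeV] & $2.77\times10^5$ & $2.74\times10^5$\\
$\tan\beta$ & $2.15\times10^4$ & $5.8\times10^3$\\\hline
$\gamma_S,\ \gamma_h$ [GeV$^2$] & $10330,\ -29610$ & $4560,\ -31430$\\
$G_S,\ G_h$ [GeV$^2$] & $14810,\ 14970$ & $18580,\ 13170$\\
$G_H\tan\beta$ [GeV$^2$], $\eta$ & $-1.139\times10^6,\ -1.340$ & $-2.34\times10^5,\ -0.522$\\
$\lambda_2,\ \lambda_3,\ \lambda_4$ & $0.257,\ 0.270,\ -0.369$ & $0.248,\ 0.299,\ -0.386$\\
$\sqrt{\lambda_6}v_S,\ \lambda_7v_S,\ \lambda_8v_S$ [GeV] & $100.8,\ 53.8,\ -2.24$ & $98.4,\ 56.0,\ -7.61$\\
$\lambda_1^{\rm min}$ & $1.10$ & $1.08$\\
$g_S,\ |g_H|$ [GeV] & $0.0363,\ 1.57\times10^{-4}$ & $0.0317,\ 1.42\times10^{-4}$\\
$C_f$ & $-1.09\times10^{-4}$ & $-2.6\times10^{-4}$\\
$\Gamma_S,\ \Gamma_H$ & $25$ keV, $0.03$ eV & $216$ keV, $0.16$ eV\\\hline
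$\Omega h^2$ & $0.12$ & $0.12$\\
$\langle\sv\rangle$, Milky Way [cm$^3$/s] & $2.2\times10^{-26}$ & $2.2\times10^{-26}$\\
$\langle\sv\rangle$, dSph [cm$^3$/s] & $\lesssim1.5\times10^{-30}$ & $\lesssim1.5\times10^{-29}$\\
$\mathrm{BR}(h_{125}\to\chi\chi)$ & $4\times10^{-7}$ & $4\times10^{-6}$
\end{tabular}
\caption{\small Input parameters (top), derived quantities (middle) and predictions (bottom). Both points have $m_A=m_{H^\pm}=180\gev$ and $\lambda_1=1.5$, and thus satisfy Eq.~(\ref{stab}).}
\label{tab}
\end{table}

\subsection{pNG DM in a double Higgs funnel}
\label{funnel}

We now derive BP1. We fix $v_S$, $\tan\beta$ and $w_S$ from the abundance, the Galactic rate and the line, respectively, and then bound the signal from dSph.

\subsubsection*{Relic abundance}

At $T\sim m_S$, the rate $\Gamma(h_S\to\chi\chi)\approx10^{-8}\gev$ exceeds the Hubble rate by six orders of magnitude, so $\chi$ thermalizes. Inserting Eq.~(\ref{avg}) with $T_\chi=T$ into Eq.~(\ref{omega}) gives
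\begin{equation}
J_\varphi=\frac{2K_\varphi}{m_\chi}\,\mathrm{erfc}\sqrt{y_f}\ ,\qquad y_f=x_fE_\varphi/m_\chi\ .
\label{Jeq}
\end{equation}
For $E_S=0.5\gev$ and $x_f=20$ we have $y_f=0.2$ and $\mathrm{erfc}\sqrt{y_f}=0.527$. The measured abundance then requires
\begin{equation}
K_S=4.08\times10^{-9}\gev^{-1}\ ,\qquad g_S=0.0363\gev\ ,\qquad v_S=2.77\times10^5\gev\ .
\end{equation}
With these values the last relation in Eq.~(\ref{omega}) returns $x_f=19.8$. The pole of $h_{125}$ has $y_f=10$ and is negligible.

Elastic scattering of pNG DM is too weak to maintain $T_\chi=T$, which can change the abundance substantially~\cite{Binder,Abe}. To estimate this effect we take the opposite limit, in which the momenta redshift freely after $x_f$. Then $y=y_f(x/x_f)^2$, and the same integral gives
\begin{equation}
J_\varphi^{\rm dec}=\frac{K_\varphi}{m_\chi}\frac{e^{-y_f}}{\sqrt{\pi y_f}}\ .
\label{Jdec}
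\end{equation}
For $h_S$, Eqs.~(\ref{Jeq}) and~(\ref{Jdec}) agree within $4\%$ for both benchmark points. This is our reason for taking $y_f\approx0.2$.

\subsubsection*{Annihilation in the Milky Way}

We take a Maxwellian with one-dimensional dispersion $\sigma_v$, as is approximately found in hydrodynamical simulations~\cite{Board}. For $\sigma_v=150\kms$ one has $T_\chi=m_\chi\sigma_v^2=12.5\kev$. Eq.~(\ref{avg}) is maximal at $y=3/2$, so we choose $E_H=19\kev$ and obtain
\begin{equation}
\langle\sv\rangle_{\rm MW}=0.46\,\frac{K_H}{E_H}
=2.2\times10^{-26}\cms\left(\frac{2.15\times10^4}{\tan\beta}\right)^2 .
\label{mw}
\end{equation}
Here we used Eq.~(\ref{gchi}) and $1\gev^{-2}=1.167\times10^{-17}\cms$. Thus $\tan\beta$ sets the Galactic rate without affecting $K_S$.

The maximum is broad. For $120\kms\le\sigma_v\le200\kms$, the factor $y^{3/2}e^{-y}$ stays above $81\%$ of its peak value. Over this range the $b\bar b$ cross section is $(1.4\text{--}1.8)\times10^{-26}\cms$, inside the region~(\ref{target}). The inner Galaxy and the local halo, which is the source of the antiprotons, therefore see nearly the same cross section. For a non-Maxwellian halo, only the density of pairs at $E=E_H$ changes, and the overall normalization can be restored by $\tan\beta$.

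The $H$ pole is also crossed in the early universe. With $K_H=7.7\times10^{-14}\gev^{-1}$, its contribution relative to $J$ is $4\times10^{-5}$ according to Eq.~(\ref{Jeq}), and $4\times10^{-3}$ according to Eq.~(\ref{Jdec}). It does not affect the abundance.

\subsubsection*{Annihilation in dwarf galaxies}

The resonance lies at $v_{\rm rel}=2\sqrt{E_H/m_\chi}=370\kms$. We consider any velocity distribution with $v_{\rm rel}<300\kms$. This covers every halo with an escape velocity below $150\kms$, and in particular the dSph. Then $E<E_{\rm max}=12.5\kev$. Dropping the widths in the denominators of Eq.~(\ref{sv}) and using the triangle inequality, we find
\begin{equation}
\sv\le\sigma_0\,(1+\delta_h+\delta_H)^2\ ,\qquad
\sigma_0=\frac{K_S\Gamma_S}{2\pi E_S^2}\ ,
\label{dwarf}
\end{equation}
up to relative corrections of order $E_S/m_S$, where
\begin{equation}
\delta_h=\frac{m_h^2\,(m_S^2-m_H^2)}{m_S^2\,(m_h^2-m_H^2)}\ ,\qquad
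\delta_H=\left|\frac{g_HC_f}{g_Ss_\theta}\right|\frac{E_S}{E_H-E_{\rm max}}\ .
\end{equation}
For BP1, $\sigma_0=7.6\times10^{-31}\cms$, $\delta_h=0.03$ and $\delta_H=0.36$. Hence
\begin{equation}
\langle\sv\rangle_{\rm dSph}\lesssim1.5\times10^{-30}\cms
<10^{-4}\,\langle\sv\rangle_{\rm MW}\ .
\label{main}
\end{equation}
The dSph limits at this mass are of order $10^{-26}\cms$~\cite{FermiDwarf,Circiello}, so they are satisfied by a margin far larger than the uncertainties of the $J$-factors. The same bound applies at recombination and in small subhalos.

This conclusion does not rest on the accuracy of the freeze-out calculation. Suppose the true value of $K_S$ is larger by a factor $F$. We then rescale $v_S$ by $F^{-1/2}$ and $\tan\beta$ by $F^{1/2}$, which leaves Eq.~(\ref{mw}) unchanged. The bound becomes $F\sigma_0(1+\delta_h+\delta_H/F)^2$, and it stays below $10^{-29}\cms$ for $0.1\le F\le10$.

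\subsubsection*{The gamma-ray line}

The Galactic signal arises from on-shell $H$ bosons, so the line is governed by $\mathrm{BR}(H\to\gamma\gamma)$. From Eqs.~(\ref{GH}), (\ref{amp}) and~(\ref{loops}), the $W$, top-quark and $H^\pm$ loops give
\begin{equation}
\mathcal A_H\tan\beta=\eta A_W+(\eta-1)A_t+\frac{G_H\tan\beta}{2m_{H^\pm}^2}A_0
=10.33-4.24-6.11\approx0\ .
\label{cancel}
\end{equation}
This cancellation determines $w_S=-93$, and it involves neither $v_S$ nor $\tan\beta$. The sum crosses zero with slope $-0.46$ in $w_S$, so higher-order corrections to its real part only shift the position of the zero. The imaginary part from light fermions is about $0.1\,|C_f|$.

To be conservative we demand only $|\mathcal A_H|<0.5\,|C_f|$, which holds for $w_S=-93\pm2$. With $\mathrm{BR}^{\rm SM}_{\gamma\gamma}=1.6\times10^{-3}$ and $|\mathcal A_{\rm SM}|=5.9$,
\begin{equation}
\mathrm{BR}(H\to\gamma\gamma)=\mathrm{BR}^{\rm SM}_{\gamma\gamma}
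\left|\frac{\mathcal A_H}{C_f\mathcal A_{\rm SM}}\right|^2<1.2\times10^{-5}\ ,\qquad
\langle\sv\rangle_{\gamma\gamma}<3\times10^{-31}\cms\ .
\end{equation}
At a given continuum flux, the line is thus more than 100 times weaker than in the Higgs-portal models that Ref.~\cite{Foster} partially excludes.

\subsubsection*{Higgs-boson rates}

The tree-level rates of $h_{125}$ are $0.99$ times their SM values. For the diphoton rate, Eq.~(\ref{amp}) gives $(0.995-0.013)^2=0.96$. This lies within $2\sigma$ of each of the measurements $1.04^{+0.10}_{-0.09}$~\cite{ATLASgg} and $1.12\pm0.09$~\cite{CMSgg}. The signal strengths of $h_S$ are at most $0.01$, an order of magnitude below the limits from LEP~\cite{LEP} and the LHC (see Ref.~\cite{BHW}).

\subsection{pNG DM and a Higgs boson at $95.4\gev$}
\label{h95}

The current signal strengths of the collider excesses are $\mu_{b\bar b}=0.117\pm0.057$ and $\mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08}$~\cite{BHW}. The scans of Refs.~\cite{BO,BHW} found no explanation of them with $m_\chi<m_h/2$. The required mixing led to a large invisible width of $h_{125}$, given the ranges $v_S\le1\tev$ and $v_S\le2\tev$ used there. By Eqs.~(\ref{gchi}) and~(\ref{inv}) this width falls as $1/v_S^2$, while $h_S$ can still provide the abundance if it is resonant.

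BP2 realizes this with $m_S=95.4\gev$ and $s_\theta^2=0.09$. The steps of Sect.~\ref{funnel} give:
\begin{itemize}
\item[-] $y_f=0.168$ and $K_S=3.64\times10^{-9}\gev^{-1}$ from the relic abundance;
\item[-] $K_H=7.4\times10^{-14}\gev^{-1}$ from the Galactic rate;
\item[-] $\sigma_0=9.1\times10^{-30}\cms$, $\delta_h=0.02$ and $\delta_H=0.25$ in Eq.~(\ref{dwarf}), so that the dSph cross section is more than $10^3$ times smaller than the Galactic one;
\item[-] $\mathcal A_H\tan\beta=3.98-2.76-1.25\approx0$ for the line.
\end{itemize}
The mass $m_\chi=47.5\gev$ lies within the separate ranges preferred by the two cosmic-ray excesses~\cite{BO,Cholis}, and $0.5\gev$ below their overlap in Eq.~(\ref{target}). For $h_S$ we obtain
\begin{equation}
\mu_{b\bar b}=s_\theta^2=0.09\ ,\qquad
\mu_{\gamma\gamma}=(0.300-0.017)^2=0.08\ .
\end{equation}
The two measurements then give $\chi^2=4.2$, compared to $13.2$ in the SM.

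This is only a partial explanation of the collider excesses. The LEP excess is reproduced, but the diphoton rate is $2\sigma$ too low. The $H^\pm$ loop could enhance it for $G_S<0$. However, Eq.~(\ref{Gi}) then requires $w_S\gtrsim220$, in which case $H$ inherits the branching ratios of $h_S$ and the line reappears. Moreover, the mixing reduces the rates of $h_{125}$ to $0.91$, and to $0.89$ in the diphoton channel. This is about $2\sigma$ below the inclusive measurements~\cite{ATLASmu,CMSmu}, and we have not performed a global fit. BP1 is free of these issues.

\section{Conclusions}
\label{conclusions}

We have shown that the tension between the cosmic-ray excesses and the dSph limits, found in the type~II S2HDM in Ref.~\cite{BO}, can be removed in type~I. The singlet vev fixes the relic abundance through one pole, $\tan\beta$ fixes the Galactic signal through a second pole, and one mixing parameter cancels the gamma-ray line. At $m_\chi=50\gev$ this yields the measured abundance and the cross section preferred by both excesses. The cross section in dSph is more than $10^4$ times smaller, and the line is more than 100 times weaker than in Higgs-portal models. The EW vacuum is the global minimum at tree level, and the couplings are perturbative.

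The solution is finely tuned. The pole masses must satisfy $(m_H-2m_\chi)/m_H\approx2\times10^{-7}$, and the model offers no reason for this. The masses $m_S$ and $2m_\chi$ agree at the percent level, and the large $v_S$ implies a cancellation at a similar level in $m_{H^\pm}^2$. We have also not achieved a $1\sigma$ fit of the diphoton excess at $95.4\gev$.

The scenario can be tested in two ways. A dSph signal at the level expected from the galactic center excess would rule it out. It also requires a Higgs boson at twice the DM mass that is produced only in EW pairs, so that a dedicated LHC search for four $b$ quarks accompanied by $W$ or $Z$ bosons would probe it directly.

\appendix

\section{Parameter transformations}
\label{apppar}

Expanding Eq.~(\ref{squares}) gives $m_{H^\pm}^2=m_A^2=M^2-\lambda_4v^2$ and the CP-even mass matrix
\begin{equation}
\mathcal M^2=D\Lambda D+M^2nn^T\ ,\qquad D=\mathrm{diag}(v_1,v_2,v_S)\ ,\qquad
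n=(s_\beta,-c_\beta,0)^T\ .
\label{massmat}
\end{equation}
The masses and an orthogonal mixing matrix $R$ determine $\mathcal M^2$. Its $11$ element fixes $M^2$ in terms of $\lambda_1$, and the other five elements fix the remaining entries of $\Lambda$. The bilinear parameters follow from the tadpole equations. Every choice of the inputs~(\ref{inputs}) therefore corresponds to a potential. Up to terms of order $\cot^2\beta$ one finds $M^2=m_H^2$ and
\begin{equation}
\lambda_2v^2=s_\theta^2m_S^2+c_\theta^2m_h^2\ ,\quad
\lambda_6v_S^2=c_\theta^2m_S^2+s_\theta^2m_h^2\ ,\quad
\lambda_8vv_S=s_\theta c_\theta(m_S^2-m_h^2)\ .
\end{equation}

From Eq.~(\ref{pot}), $g_\varphi=\lambda_7v_1R_{\varphi1}+\lambda_8v_2R_{\varphi2}+\lambda_6v_SR_{\varphi S}$. By the third row of the eigenvalue equation this equals $m_\varphi^2R_{\varphi S}/v_S$, which is Eq.~(\ref{gchi}).

Next we define $\gamma_i=v(\lambda_{345}v\,r_i+\lambda_7v_SR_{iS})$. Eq.~(\ref{mix}) implies $R_{i1}=(r_i-w_i)\cot\beta$ and $n\cdot R_i=-w_i\cot\beta$. At first order in $\cot\beta$, the first row of the eigenvalue equation then reads
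\begin{equation}
\gamma_i-m_H^2w_i=m_i^2(r_i-w_i)\ .
\end{equation}
This is the expression for $\gamma_i$ in Eq.~(\ref{Gi}). Inverting the definition gives $\lambda_{345}v^2=s_\theta\gamma_S+c_\theta\gamma_h$ and $\lambda_7vv_S=c_\theta\gamma_S-s_\theta\gamma_h$.

Finally, at leading order the fields $\rho_1$, $\rho_2$ and $\rho_S$ couple to $H^+H^-$ with strengths $(\lambda_1-2\lambda_4)v_1$, $\lambda_3v$ and $\lambda_7v_S$. Hence $G_i=\gamma_i-2\lambda_4v^2r_i$, which completes Eq.~(\ref{Gi}). Using $H=\rho_1-\cot\beta\,\rho_2+\cot\beta\sum_iw_i\hat h_i$ gives Eq.~(\ref{GH}).

\section{Running of the quartic couplings}
\label{apprge}

We write $d\lambda/d\ln\mu=b_\lambda/16\pi^2$ and take $g^2=0.42$, $g'^2=0.13$ and $y_t^2=0.84$ at $\mu=v$. The singlet couplings are negligible in the running of $\lambda_{1,\dots,5}$. For both points, the one-loop 2HDM expressions~\cite{Branco} give $b_1\approx22$, $b_2\approx-5$ and $b_{345}\approx1.6$. With $\ln(1\tev/v)/16\pi^2=0.0089$, the values at $1\tev$ are
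\begin{equation}
\lambda_1\approx1.7\ ,\qquad\lambda_2\approx0.2\ ,\qquad\lambda_{345}\approx-0.46\ ,
\end{equation}
and $\lambda_{4,5}$ remain negative. To leading order in the singlet couplings, and with $k=\frac32(3g^2+g'^2)$,
\begin{align}
b_6&=4\lambda_7^2+4\lambda_8^2\ ,\qquad
b_7=(6\lambda_1-k)\lambda_7+(4\lambda_3+2\lambda_4)\lambda_8\ ,\notag\\
b_8&=(6\lambda_2+6y_t^2-k)\lambda_8+(4\lambda_3+2\lambda_4)\lambda_7\ .
\end{align}
These change $\lambda_{6,7,8}$ by less than $7\%$. The ratio $\det\Lambda/(\lambda_1\lambda_2\lambda_6)$ stays between $0.2$ and $0.3$, and $\lambda_1\lambda_2>\lambda_{345}^2$ continues to hold, so $\Lambda$ remains positive definite. The largest unitarity eigenvalue grows to about $5$, well below $8\pi$.

\end{document}
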